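\documentclass{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\selfake}{\mathrm{Sel}_{\mathrm{fake}}^{(2)}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Mah}{\mathsf{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

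\begin{document}
\title{Height bounds for two-cover descent on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a square-free polynomial of even degree $n\ge4$ over a number field
$k$. Bruin and Stoll showed that every everywhere locally solvable two-cover of
$y^2=f(x)$ is described by an element $\delta$ of $k[x]/(f)$. We show that
$\delta$ can be represented by a polynomial of height $O(\|f\|)$, and of height
$O(\|f\|^{1-1/n})$ if $f$ is irreducible. The first exponent is optimal. Over
$\QQ$, with the classical normalisation of $\delta$, the second bound is attained
up to a constant by a positive proportion of all curves. In particular, in every
genus a positive proportion of hyperelliptic curves over $\QQ$ have non-empty
$2$-Selmer set.
\end{abstract}

\maketitle

\section{Introduction}

Let $C:y^2=f(x)$ be a hyperelliptic curve of genus $g\ge1$ over a number field
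$k$, where $f$ has integral coefficients and degree $n=2g+2$. Each rational point
of $C$ lifts to one of the finitely many two-covers of $C$ that have points
everywhere locally. Two-cover descent consists of finding these covers. This
paper is about how large they can be and how often they exist.

The basic result is due to Bruin and Stoll \cite[Theorem 3.4]{BS}. Write
$A=k[\theta]=k[x]/(f)$. They prove that every everywhere locally solvable
two-cover is an explicit intersection of quadrics $D_\delta$, where $\delta$ lies
in a finite set $\selfake(C/k)\subset A^*/A^{*2}k^*$. Descriptions of this kind
have since been given for many other curves \cite{Mo,BPS,Cr}. These results do
not bound the size of $\delta$. The algorithm of \cite{BS} finds $\delta$ as a
product of $S$-units, which may be very large when written out.

We prove a quantitative form of the theorem of Bruin and Stoll, see
Theorem~\ref{thm:main}. If $f$ is irreducible, one can take $\delta=U(\theta)$,
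where $U$ is a polynomial of degree less than $n$ and of height
\begin{equation}\label{eq:intro}
H(U)\le 2n\,|\Delta_k|^{1/[k:\QQ]}\,\|f\|^{1-1/n}.
\end{equation}
Here $\Delta_k$ is the discriminant of $k$, and for $k=\QQ$ the size $\|f\|$ is
the sum of the absolute values of the coefficients. For arbitrary $f$ we obtain
$H(U)\ll\|f\|$, and a simple example shows that this cannot be improved.

It is much harder to show that \eqref{eq:intro} is sharp, since we need many
curves with non-empty Selmer set, and those with a small rational point are of no
use. This leads to the problem with which \cite{BS} ends: what proportion of
curves over $\QQ$, ordered by the size of $f$, have
$\selfake(C/\QQ)\ne\emptyset$? Bhargava \cite{Bh1} proved that the upper density
is $o(2^{-g})$; see also \cite{BGW}. In genus $1$ the lower density is positive,
because a positive proportion of the curves have a rational point \cite{Bh2}. For
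$g\ge2$ the curves with a rational point are expected to have density zero, and
we know of no positive lower bound in the literature.

We show in Theorem~\ref{thm:sharp} that \emph{the lower density is positive in
every genus}. Moreover, for a positive proportion of all curves the Selmer set is
non-empty and every normalised representative $U$ of every element has size
$\gg\|f\|^{1-1/n}$. The normalisation is the one obtained by writing
$x$-coordinates in lowest terms, and the upper bound \eqref{eq:intro} holds for
normalised representatives too. We do not prove the lower bound without this
normalisation; see Question~\ref{Q}.

The upper bound is proved in Sections~\ref{sec:finite}, \ref{sec:infinite}
and~\ref{sec:bound}. It combines three known tools: the integral pencils of
quadrics of Wood \cite{Wo} and Bhargava \cite{Bh1}, a reduction covariant in the
sense of Laga and Thorne \cite{LT}, and Minkowski's theorem, applied much as it
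is to ideal classes of order two in \cite{BSTTTZ}. Laga and Thorne note that the
coefficients of a reduced pencil are bounded in terms of $f$, and they use the
covariant to bound heights of points from below.

In Section~\ref{sec:twists} we show that a small quadratic twist of $C$ has
non-empty Selmer set, unless $A$ has a quadratic extension with restricted
ramification in which many small primes split. In Sections~\ref{sec:lagr}
and~\ref{sec:quadratic} we show that such extensions are rare. Related counts
have been made for odd $n$ in \cite{HSV}, for fixed leading coefficient in
\cite{Sw}, and for quartics in \cite{BSS}. We need $n$ even and all coefficients
varying in a box, and we argue directly by counting Lagrangian subspaces.
Section~\ref{sec:sharp} combines this with the theorem of Bhargava, Shankar and
Wang \cite{BSW} on square-free discriminants.

\section{The fake Selmer set and its representatives}\label{sec:def}

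Let $k$ be a number field of degree $\kappa$, with ring of integers $\sO$. Let
$f=f_nx^n+\dots+f_0\in\sO[x]$ be square-free of degree $n=2m\ge4$, and let $F$ be
the corresponding binary form. For a place $v$ we write $A_v=A\otimes_kk_v$.
Implied constants depend only on $n$ and $k$ unless we say otherwise.

An element $\delta\in A^*$ represents a class in
$\selfake(C/k)\subset A^*/A^{*2}k^*$ if $f_nN_{A/k}(\delta)\in k^{*2}$ and, for
every place $v$,
\begin{equation}\label{eq:local}
\delta\in(x_v-\theta)\,k_v^*A_v^{*2}\quad\text{for some $x_v\in k_v$ with }f(x_v)\ne0 .
\end{equation}
Then $f(x_v)$ is a square. The definition in \cite{BS} also allows local points
with $y=0$ or $x=\infty$. This gives the same set, because the descent map is
locally constant.

The curve $D_\delta\subset\PP(A)$ is given by the vanishing of the coefficients
of $\theta^2,\dots,\theta^{n-1}$ in $\delta u^2$. It has two covering maps
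$\phi_{\delta,\pm}:D_\delta\to C$, which differ by the hyperelliptic involution.
Up to isomorphism, this pair depends only on the class of $\delta$.

\begin{theorem}[{\cite[Section 3]{BS}}]\label{thm:BS}
Up to isomorphism, the everywhere locally solvable two-covers of $C$ are exactly
the $\phi_{\delta,\pm}$ with $\delta\in\selfake(C/k)$.
\end{theorem}

For a complex polynomial $U$, let $|U|$ be the maximum and $\|U\|_1$ the sum of
the absolute values of its coefficients. For $U\in k[x]$, let $H(U)$ be the
absolute multiplicative Weil height of its coefficient vector in projective
space. We put $\|f\|=\prod_\sigma\|f^\sigma\|_1^{1/\kappa}$, where $\sigma$ runs
through the embeddings $k\to\CC$.

Over $\QQ$, the classical form of descent is the equation $a-b\theta=\delta u^2$
with $a,b$ coprime. This motivates the following definition.

\begin{definition}
A representative $\delta\in A^*$ of an element of $\selfake(C/\QQ)$ is
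\emph{normalised} if for every prime $p$ there are coprime $a,b\in\ZZ_p$ with
$\delta\in(a-b\theta)A_p^{*2}$.
\end{definition}

Every class has a normalised representative. Indeed, \eqref{eq:local} gives
$t_p\in\QQ_p^*$ and coprime $a,b$ with $t_p\delta\in(a-b\theta)A_p^{*2}$. For
almost all $p$, both $\delta$ and $a-b\theta$ are units in some unramified factor
of $A_p$, so $t_p$ has even valuation. We multiply $\delta$ by the primes at which
the valuation is odd.

For $a\in A$, let $U_a\in k[x]$ be the polynomial of degree less than $n$ with
$U_a(\theta)=a$. Put
$$\tau(a)=\Tr_{A/k}\bigl(a/f'(\theta)\bigr),\qquad
\eta_j=f_n\theta^j+f_{n-1}\theta^{j-1}+\dots+f_{n-j}.$$
Then $\theta\eta_j=\eta_{j+1}-f_{n-j-1}$ and $\eta_n=0$. Lagrange interpolation
gives
\begin{equation}\label{eq:lagrange}
U_a(x)=\tau\Bigl(\frac{a\,f(x)}{x-\theta}\Bigr)=\sum_{j=0}^{n-1}\tau(a\eta_j)\,x^{n-1-j}.
\end{equation}
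In particular, $\tau(\theta^i)=0$ for $0\le i\le n-2$, and
$\tau(1/\theta)=-1/f_0$ if $f_0\neq0$.

\section{Constructing lattices at non-archimedean places}\label{sec:finite}

To $\delta\in A^*$ we attach the pencil of symmetric bilinear forms
$$b_\delta(w,w')=\tau\bigl((x-\theta)ww'/\delta\bigr)\in k[x].$$
Let $G$ be its Gram matrix on a basis $w_1,\dots,w_n$ of $A$. If this basis has
determinant $e$ with respect to $1,\theta,\dots,\theta^{n-1}$, then Vandermonde's
formula gives
\begin{equation}\label{eq:det}
\det G=\lambda f(x),\qquad \lambda=\pm\, e^2\big/\bigl(f_n^{n+1}N_{A/k}(\delta)\bigr).
\end{equation}
Let $u_1,\dots,u_n$ be the dual basis for the pairing $\tau(uw)$. The matrix $G$
describes multiplication by $(x-\theta)/\delta$ from the basis $(w_i)$ to the
basis $(u_i)$. Hence $G^{-1}$ has entries $\tau(\delta u_iu_j/(x-\theta))$, and by
\eqref{eq:lagrange} the adjugate of $G$ is
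\begin{equation}\label{eq:adj}
\mathrm{adj}(G)=\lambda\cdot\bigl(U_{\delta u_iu_j}\bigr)_{i,j}.
\end{equation}
The same formulas hold over $k_v$.

\begin{definition}
Let $v$ be a finite place and $\delta\in A_v^*$. An $\sO_v$-lattice $W\subset A_v$
is \emph{admissible} for $\delta$ if, on a basis of $W$, the matrix $G$ has
entries in $\sO_v[x]$ and $\lambda$ is a unit. For $k=\QQ$, a $\ZZ$-lattice in $A$
is admissible if all its completions are.
\end{definition}

We write $W^*$ for the dual of $W$ under $\tau(uw)$. If $W$ is admissible for
$\delta$, then \eqref{eq:adj} shows that $U_{\delta u^2}\in\sO_v[x]$ for all
$u\in W^*$. Furthermore, $aW$ is admissible for $\delta a^2$. If $f_n$ is a unit
and $\delta\in\sO_v[\theta]^*$, then $\sO_v[\theta]$ is admissible. At the other
places we use Bhargava's construction \cite[Section 2]{Bh1}.

\begin{lemma}\label{lem:local}
Let $a,b\in\sO_v$ be coprime and suppose that $F(a,b)=y_0^2$ with $y_0\in k_v^*$.
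Then $a-b\theta$ has an admissible lattice.
\end{lemma}

\begin{proof}
First let $(a,b)=(0,1)$, so that $f_0=y_0^2$ and $\delta=-\theta$. Let $W$ have the
basis
$$y_0,\ \theta,\ \dots,\ \theta^{m-1},\ \theta\eta_{m-1},\ \dots,\ \theta\eta_{n-2}.$$
Then $e=y_0f_n^m$, so $\lambda=\pm1$. We have to show that $\tau(ww'/\theta)$ and
$\tau(ww')$ are integral for basis elements $w,w'$. Each $U_w$ is integral, so by
\eqref{eq:lagrange} all $\tau(w\eta_j)$ are integral. Also $\tau(w)\in\{0,1\}$,
because $\tau(\theta\eta_j)=\tau(\eta_{j+1})$ is a coefficient of $U_1$. This
settles the case $w'=\theta\eta_j=\eta_{j+1}-f_{n-j-1}$. If $w$ and $w'$ are both
among the first $m$ elements, then the only non-zero value is
$\tau(y_0^2/\theta)=-1$.

In general, choose $\alpha,\gamma\in\sO_v$ with $\alpha b-\gamma a=1$ and
$F(\alpha,\gamma)\ne0$. Put $x=(\alpha z+a)/(\gamma z+b)$ and
$\tilde f(z)=F(\alpha z+a,\gamma z+b)$, so that $\tilde f(0)=y_0^2$. With
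$j=\alpha-\gamma\theta$, the element $\tilde\theta=(b\theta-a)/j$ is a root of
$\tilde f$ that generates $A_v$. We have
$(\gamma z+b)(x-\theta)=j(z-\tilde\theta)$ and
$f'(\theta)=j^{n-2}\tilde f'(\tilde\theta)$, and therefore
$$(\gamma z+b)\,\frac{x-\theta}{(a-b\theta)f'(\theta)}
=\frac{z-\tilde\theta}{-\tilde\theta j^{n-2}\,\tilde f'(\tilde\theta)} .$$
So a lattice is admissible for $f$ and $a-b\theta$ exactly when it is admissible
for $\tilde f$ and $-\tilde\theta j^{n-2}$. Since $j^{n-2}$ is a square, we are
back in the first case.
\end{proof}

\section{Measuring lattices at archimedean places}\label{sec:infinite}

Fix $\sigma:k\to\CC$ and write $a^{(1)},\dots,a^{(n)}$ for the images of $a\in A$
under the homomorphisms $A\to\CC$ extending $\sigma$. Put
$\rho_i=\max(1,|\theta^{(i)}|)$. The Mahler measure
$\Mah(f^\sigma)=|f_n^\sigma|\prod\rho_i$ satisfies
$\Mah(f^\sigma)\le\|f^\sigma\|_1\le2^n\Mah(f^\sigma)$. We define Hermitian forms
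$$R_\sigma(w)=\sum_i\frac{\rho_i\,|w^{(i)}|^2}{|\delta^{(i)}f'(\theta)^{(i)}|},\qquad
R_\sigma^*(u)=\sum_i\frac{|\delta^{(i)}|\,|u^{(i)}|^2}{\rho_i\,|f'(\theta)^{(i)}|}.$$
They are dual under $\tau(uw)$. (Compare \cite[Section 3.4]{LT}.)

\begin{lemma}\label{lem:arch}
\begin{enumerate}
\item We have $|U_{\delta u^2}^\sigma|\le\|f^\sigma\|_1\,R_\sigma^*(u)$.
\item We have $|b_\delta(w,w')^\sigma|^2\le R_\sigma(w)R_\sigma(w')$.
\item The determinant of $R_\sigma$ on the basis $(w_i)$ is
$|\lambda^\sigma|\Mah(f^\sigma)$. That of $R_\sigma^*$ on the dual basis is its
inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\eta_j^{(i)}|\le\|f^\sigma\|_1/\rho_i$. This is clear if $\rho_i=1$, and
otherwise it follows from
$\eta_j=-(f_{n-j-1}\theta^{-1}+\dots+f_0\theta^{j-n})$. So \eqref{eq:lagrange}
gives (1). Part (2) is the Cauchy--Schwarz inequality. Finally, $R_\sigma$ and the
coefficient of $x$ in $b_\delta$ are both diagonal in the coordinates $w^{(i)}$,
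and in absolute value their entries differ by the factors $\rho_i$. The second
form has determinant $\lambda f_n$ on $(w_i)$, which gives (3).
\end{proof}

We put $R=\sum_\sigma R_\sigma$ and $R^*=\sum_\sigma R^*_\sigma$. These are
positive definite quadratic forms on $A\otimes_\QQ\RR$, dual under
$\Tr_{k/\QQ}\tau(uw)$.

We use two standard facts on a Euclidean lattice of rank $N$ and Gram determinant
$\Delta$. It has a non-zero vector of squared length at most $N\Delta^{1/N}$. It
also has a \emph{reduced} basis, one for which the product of the squared lengths
is $\asymp_N\Delta$. For such a basis, the length of the $i$-th dual vector is
comparable to the inverse of the length of the $i$-th basis vector.

\section{Bounding the representatives}\label{sec:bound}

\begin{theorem}\label{thm:main}
Let $\phi:D\to C$ be an everywhere locally solvable two-cover. Then $\phi$ is
isomorphic to $\phi_{\delta,+}$ or $\phi_{\delta,-}$ with $\delta=U(\theta)\in A^*$,
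where $U\in k[x]$ has degree less than $n$ and
$$H(U)\ll\|f\|.$$
If $f$ is irreducible, then we can achieve
$$H(U)\le 2n\,|\Delta_k|^{1/\kappa}\,\|f\|^{1-1/n}.$$
For $k=\QQ$ we can take $U\in\ZZ[x]$ with $U(\theta)$ normalised, and with the same
bounds for $|U|$.
\end{theorem}

\begin{proof}
Let $\delta\in A^*$ represent the class given by Theorem~\ref{thm:BS}. By
\eqref{eq:local} and Lemma~\ref{lem:local}, for each finite place $v$ there are
$t_v\in k_v^*$ and a lattice $W_v$ admissible for $t_v\delta$. For almost all $v$
we take $t_v=1$ and $W_v=\sO_v[\theta]$. These data define a fractional ideal $\ft$
and an $\sO$-lattice $W\subset A$. If $k=\QQ$, we start with a normalised $\delta$
and take all $t_v=1$.

The values of $b_\delta$ on $W$ have coefficients in $\ft$, and for $u\in W^*$ the
polynomial $U_{\delta u^2}$ has coefficients in $\ft^{-1}$. Put
$\nu=N(\ft)^{1/\kappa}$. Lemma~\ref{lem:arch}(1) and the inequality of arithmetic
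and geometric means give
\begin{equation}\label{eq:height}
H(U_{\delta u^2})\le\nu\prod_\sigma|U^\sigma_{\delta u^2}|^{1/\kappa}
\le\nu\,\|f\|\,R^*(u)/\kappa\qquad(0\ne u\in W^*).
\end{equation}
For $k=\QQ$ the middle term is $|U_{\delta u^2}|$. So it suffices to find a short
vector $u\in W^*$ that is invertible in $A$.

On a basis of $W_v$, the constant $\lambda$ for $b_\delta$ generates
$\ft^n\sO_v$. Applying Lemma~\ref{lem:arch}(3) to a free submodule of finite
index, we find that the determinant of $R^*$ on the $\ZZ$-lattice $W^*$ is
$$|\Delta_k|^n\,N(\ft)^{-n}\prod_\sigma\Mah(f^\sigma)^{-1}.$$
This lattice has rank $n\kappa$, so it contains $u\ne0$ with
$R^*(u)\le 2n\kappa|\Delta_k|^{1/\kappa}\nu^{-1}\|f\|^{-1/n}$. If $f$ is
irreducible, then $u$ is invertible and we are done.

In general, take a reduced $\ZZ$-basis $(u_i)$ of $W^*$. Its dual basis $(w_i)$
under $\Tr_{k/\QQ}\tau(uw)$ lies in $\Delta_k^{-1}W$. If $b_\delta(w_i,w_j)\ne0$,
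then some conjugate of one of its coefficients has absolute value $\gg\nu$. By
Lemma~\ref{lem:arch}(2), this forces $R^*(u_i)R^*(u_j)\ll\nu^{-2}$. Call $u_i$
\emph{long} if $R^*(u_i)>c/\nu$, and \emph{short} otherwise. For a suitable
constant $c$, the form $b_\delta$ then vanishes on the span of the $w_i$ dual to
long vectors.

Suppose that all short $u_i$ had component zero in some field factor $A'$ of $A$.
Then $A'$ would pair trivially with them, and so it would lie in this span. This
is impossible, because $b_\delta$ is non-zero on $A'$. There are at most $n$
factors, so some linear combination $u$ of the short $u_i$, with coefficients in
$\{0,\dots,n\}$, is non-zero in all of them. It satisfies $R^*(u)\ll1/\nu$, and
\eqref{eq:height} finishes the proof.
\end{proof}

The exponent $1$ cannot be lowered for reducible $f$.

\begin{example}
Let $p>n$ be prime and $f=px(x^{n-1}-2)$. Let $\delta\in\selfake(C/\QQ)$ be the
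class of the point $(0,0)$. Then every $U$ of degree less than $n$ that represents
$\delta$ has $H(U)\gg\|f\|$.
\end{example}

\begin{proof}
We have $A=\QQ\times\QQ(\vartheta)$ with $\vartheta^{n-1}=2$, and
$\delta=(-2p,-\vartheta)$ by \cite[Section 2]{BS}. Let $U\in\ZZ[x]$ be primitive
with $U(\theta)=t\delta u^2$. If $t$ has even valuation at $p$, then $U(0)$ is a
non-zero multiple of $p$. Otherwise $U(\vartheta)$ is a non-zero algebraic integer
divisible by $p$, since $p$ is unramified in $\QQ(\vartheta)$. In both cases
$|U|\gg p$.
\end{proof}

\section{Constructing locally solvable covers of twists}\label{sec:twists}

From now on $k=\QQ$. Densities of sets of polynomials refer to the boxes
$|f|\le X$ as $X\to\infty$. Let $\sF$ be the set of irreducible $f\in\ZZ[x]$ of
degree $n$ with square-free discriminant. By \cite[Theorem 1]{BSW}, the polynomials
with square-free discriminant have a positive density. Reducible polynomials have
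density zero, so $\sF$ has positive density.

Fix $p_0=p_0(n)\ge n$ with the following property. For any prime $p>p_0$ and any
distinct monic irreducible $g_i\in\FF_p[z]$ of total degree at most $n$, there is
$z_0\in\FF_p^*$ for which the Legendre symbols of the $g_i(z_0)$ take prescribed
values $\pm1$. Such a $p_0$ exists by Weil's bound for character sums. Let $T$
consist of $\infty$ and the primes up to $p_0$.

For $f\in\sF$, let $\sO_A$ be the ring of integers of $A$, let $\fd$ be its
different, and put $\fri=\sO_A+\theta\sO_A$.

\begin{lemma}\label{lem:ideals}
Let $f\in\sF$. Then $\sO_A/\fri^{-1}\simeq\ZZ/f_n\ZZ$. For $p\notin T$ we also have
the following.
\begin{enumerate}
\item Some prime of $A$ above $p$ is unramified.
\item The ideal $f'(\theta)^{-1}\fd$ has even valuation at all primes above $p$.
\item If $\delta^{-1}\fri$ has even valuation at all primes above $p$, then
$\delta$ satisfies \eqref{eq:local} at $p$.
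\end{enumerate}
\end{lemma}

\begin{proof}
The elements $1,\eta_1,\dots,\eta_{n-1}$ span an order of discriminant $\disc(f)$,
see \cite{BM} and \cite[Proposition 1.1]{Na}. So they span $\sO_A$. All $\eta_j$
lie in $\fri^{-1}$, because $\theta\eta_j$ is integral. Hence $\sO_A/\fri^{-1}$ is
cyclic, and it has order $|f_n|$ by Gauss's lemma. If (1) failed, then $p^m$ would
divide $\disc(f)$.

Choose $a\in\ZZ$ with $p\nmid f(a)$. Then $\vartheta=1/(a-\theta)$ is a root of
$\tilde f(z)=z^nf(a-1/z)$, which has leading coefficient $f(a)$ and discriminant
$\disc(f)$. So $\sO_A\otimes\ZZ_p=\ZZ_p[\vartheta]$. It follows that, at $p$, the
ideal $\fri$ is generated by $a-\theta$ and $\fd$ is generated by
$\tilde f'(\vartheta)=\vartheta^{n-2}f'(\theta)$. This gives (2).

For (3), compare \cite[Lemma 4.3]{BS}. The element $\delta/(a-\theta)$ is a unit
times a square in $A_p$. The square class of a unit is determined by the Legendre
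symbols of the norms of its residues. For $z_0-\vartheta$ these norms are the
$g_i(z_0)$, where $g_i$ runs through the distinct monic irreducible factors of
$\tilde f$ modulo $p$. So for some $z_0\in\ZZ_p^*$, the square class of $\delta$
contains $(a-\theta)(z_0-\vartheta)=z_0(a-1/z_0-\theta)$.
\end{proof}

\begin{definition}
Let $Y>p_0$ be an integer and $f\in\sF$. A prime $p$ with $p_0<p\le Y$ is
\emph{special} if $A_p$ is the product of $\QQ_p$ and an unramified field extension
of degree $n-1$. We call $f$ \emph{$Y$-exceptional} if $A$ has a quadratic field
extension that is unramified outside $T$ and split at all places above special
primes.
\end{definition}

Special primes impose no local condition. They play the part that primes without
local $2$-torsion play in the twisting arguments of \cite{MR}.

\begin{lemma}\label{lem:twist}
If $f\in\sF$ is not $Y$-exceptional, then there is an integer $d$ with
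$0<|d|\le Y!$ such that the curve $y^2=df(x)$ has non-empty fake Selmer set.
\end{lemma}

\begin{proof}
Consider the subgroup of the id\`ele group of $A$ generated by $A^*$, the squares,
and the id\`eles that are $1$ above $T$, arbitrary above special primes, and units
elsewhere. It is open, and the quotient is killed by $2$. By class field theory and
the hypothesis, it is the whole group. Apply this to an id\`ele that is $1$ above
$T$ and generates $\fri$ elsewhere. We obtain $\delta\in A^*$ that is a square at
all places above $T$, such that $\delta^{-1}\fri$ has even valuation above every
non-special $p\notin T$.

We check \eqref{eq:local}. For $v\in T$, any $x_v$ of large absolute value will do.
For non-special $p\notin T$ we use Lemma~\ref{lem:ideals}(3). Let $p$ be special,
with $A_p=\QQ_p\times A'$. Since $p$ and $[A':\QQ_p]$ are odd, we have
$A'^*=\QQ_p^*A'^{*2}$. As $x_p$ varies near the root of $f$ in $\QQ_p$, the first
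component of $x_p-\theta$ takes every square class, while the square class of the
second stays fixed. So $x_p-\theta$ takes every value in $A_p^*/\QQ_p^*A_p^{*2}$.

Let $d$ be the square-free integer for which $df_nN(\delta)$ is a square. Then
$\delta$ lies in the fake Selmer set of $y^2=df(x)$. Since $N(\fri)=1/|f_n|$, no
prime $p>Y$ divides $d$.
\end{proof}

\section{Counting Lagrangian subspaces}\label{sec:lagr}

Let $\Lambda$ be a lattice with a symplectic basis
$e_1,\dots,e_N,e_1^*,\dots,e_N^*$. Given $a_1\ge\dots\ge a_N\ge a_{N+1}=1$, we use
the Euclidean norm for which this basis is orthogonal, with $|e_j|=1/a_j$ and
$|e_j^*|=a_j$. The \emph{height} $h(E)$ of a subspace $E\subset\Lambda\otimes\QQ$
is the covolume of $E\cap\Lambda$. The symplectic form identifies $\Lambda$
isometrically with its dual, so the symplectic complement $E^\perp$ has the same
height as $E$. The \emph{type} of a Lagrangian subspace $E=E^\perp$ is the sequence
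$\nu_j=\dim(E\cap\langle e_1,\dots,e_j\rangle)$, with $\nu_0=0$.

For a fixed norm, the number of Lagrangians of height at most $X$ grows like
$X^{N+1}$, see \cite{FMT}. We need an upper bound that is uniform in the $a_j$.

\begin{lemma}\label{lem:lagr}
For all $X>0$, the number of Lagrangians of type $(\nu_j)$ and height at most $X$
is
$$\ll_N X^{N+1}\prod_{j=1}^N(a_j/a_{j+1})^{\nu_j(N-j+\nu_j+1)}.$$
\end{lemma}

\begin{proof}
We show by induction on $N$ that, for every integer $c\ge0$, the number is
$$\ll_{N,c}X^{N+1+c}\prod_ja_j^{\epsilon_j},\qquad
\epsilon_j=\begin{cases}N-j+2+c+\nu_{j-1}&\text{if }\nu_j=\nu_{j-1}+1,\\
-c-\nu_{j-1}&\text{if }\nu_j=\nu_{j-1}.\end{cases}$$
For $c=0$ we have $\epsilon_1+\dots+\epsilon_j=\nu_j(N-j+\nu_j+1)$, which gives the
lemma. For $N=0$ there is one subspace, of height $1$.

If $\nu_1=1$, then $E/\QQ e_1$ is a Lagrangian in $e_1^\perp/\QQ e_1$ of height
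$a_1h(E)$ and type $(\nu_{j+1}-1)$. The claim follows from the induction hypothesis
for $c+1$.

Now let $\nu_1=0$. Put $E_0=E\cap e_1^\perp$ and $\tilde E=E_0+\QQ e_1$, and write
$h=h(\tilde E)$. Then $E'=\tilde E/\QQ e_1$ is a Lagrangian in $e_1^\perp/\QQ e_1$
of height $a_1h$ and type $(\nu_{j+1})$. We fix $E'$ and count first $E_0$ and then
$E$.

The hyperplane $E_0\subset\tilde E$ is the kernel of a primitive vector $\varphi$
in the dual lattice of $\tilde E\cap\Lambda$, and $h(E_0)=h|\varphi|$. Since
$\varphi(e_1)\ne0$, we have $|\varphi|\ge a_1$. This dual lattice has covolume
$1/h$. It is a quotient of the dual of $\Lambda$, so it is generated by vectors of
length at most $a_1$. Hence, for $B\ge a_1$, there are $\ll hB^N$ choices of
$\varphi$ with $B\le|\varphi|<2B$.

The lattice induced in the plane $E_0^\perp/E_0$ has covolume $1$. The line
$\tilde E/E_0$ is spanned by a primitive vector of length $1/|\varphi|\le1$. So the
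lattice vectors off this line have length at least $|\varphi|$, and $O(\ell^2)$ of
them have length at most $\ell$. One of them, of length $h(E)/(h|\varphi|)$, spans
$E/E_0$. It follows that $hB^2\le X$ and that there are $\ll X^2/(hB)^2$ choices of
$E$. The total is
$$\ll\sum_{B=a_1,2a_1,4a_1,\dots}a_1X^2B^{N-2}\sum_{h(E')\le a_1X/B^2}h(E')^{-1}.$$
By the induction hypothesis for $c$ and dyadic summation, the inner sum is
$$\ll(a_1X/B^2)^{N+c-1}\prod_{j\ge2}a_j^{\epsilon_j}.$$
(For $N=1$ this holds because $h(E')=1$.) Since
$a_1^{N+c}\sum_BB^{-N-2c}\ll a_1^{-c}$, the claim follows.
\end{proof}

\section{Counting quadratic extensions}\label{sec:quadratic}

\begin{prop}\label{prop:exc}
The upper density of the set of $Y$-exceptional $f\in\sF$ tends to $0$ as
$Y\to\infty$.
\end{prop}

\begin{proof}
Let $f$ be $Y$-exceptional with $|f|\le X$, and let $A(\sqrt\xi)$ be an extension
as in the definition.

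\smallskip\noindent\emph{Step 1: rational $\xi$.}
Suppose that $\xi$ can be taken to be a square-free integer. By
Lemma~\ref{lem:ideals}(1), its prime factors lie in $T$, which leaves finitely many
values $\xi\ne1$. For each of them there are infinitely many $p$ with $(\xi/p)=-1$,
and none of these can be special. But $p\in(p_0,Y]$ is special whenever $f$ modulo
$p$ is the product of a linear polynomial and an irreducible one of degree $n-1$,
and this holds for a proportion $\gg1$ of the residue classes. By the Chinese
remainder theorem, the upper density of these $f$ tends to $0$. From now on we
assume that $\xi\notin\QQ^*A^{*2}$.

\smallskip\noindent\emph{Step 2: passing to self-adjoint operators.}
The element $\xi$ has even valuation outside $T$. By Lemma~\ref{lem:ideals}(2),
there is a fractional ideal $L$ such that $\fe=\xi f'(\theta)^{-1}\fd L^2$ is a
square-free integral ideal supported above $T$. The dual of $L$ under
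$Q(u,u')=\tau(\xi uu')$ is $\fe^{-1}L$. So $(L,Q)$ is an integral lattice whose
determinant is bounded in terms of $n$. There are finitely many such lattices up
to isometry. We fix one and count the $f$ that give rise to it.

On $V=L\otimes\QQ$, multiplication by $\theta$ is a self-adjoint operator. It
determines $f$ up to sign, and its centraliser in $O(V)$ is
$\{a\in A:a^2=1\}=\{\pm1\}$. Its graph is a Lagrangian in $V\oplus V$ for the
symplectic form $Q(u_1,u_2')-Q(u_2,u_1')$. The positive definite form
$$Q^+(u)=\sum_i|\xi^{(i)}/f'(\theta)^{(i)}|\,|u^{(i)}|^2$$
is a \emph{majorant} of $Q$: in some $Q^+$-orthonormal basis, $Q$ is diagonal with
entries $\pm1$. The graph meets $L\oplus L$ in
$\{(u,\theta u):u\in\fri^{-1}L\}$. With respect to $Q^+\oplus Q^+$, this lattice
has covolume
\begin{equation}\label{eq:graph}
|f_n|\,|\det Q|^{1/2}\prod_i\bigl(1+|\theta^{(i)}|^2\bigr)^{1/2}\ll X.
\end{equation}

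We claim that every totally isotropic subspace $I\subset V$ of dimension $i\ge1$
satisfies
\begin{equation}\label{eq:generic}
\dim(I\cap\theta^{-1}I)\le\begin{cases}i-1&\text{if }i<m,\\ m-2&\text{if }i=m.\end{cases}
\end{equation}
The bound $i-1$ always holds, because $A$ is a field. Suppose that $i=m$ and that
$I\cap\theta^{-1}I$ is a hyperplane in $I$. Imposing $m-1$ linear conditions in
turn, we find $u\ne0$ with $u,\theta u,\dots,\theta^{m-1}u\in I$. Then
$\tau(\xi u^2\theta^j)=0$ for $0\le j\le n-2$. This means that $\xi u^2\in\QQ$,
which we have excluded. (Compare the distinguished orbits of \cite{BG}.)

\smallskip\noindent\emph{Step 3: the cusp.}
Fix a basis of $V$ consisting of hyperbolic pairs $v_i,v_i^*$, for $1\le i\le r$,
and an orthogonal basis of the anisotropic complement. For powers of two
$t_1\ge\dots\ge t_r\ge t_{r+1}=1$, let $|\cdot|_t$ be the Euclidean norm for which
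this basis is orthogonal, $|v_i|_t=1/t_i$, $|v_i^*|_t=t_i$, and the other vectors
have length $1$.

We use the reduction theory of orthogonal groups \cite[\S13]{Bo} in the following
form. There is a finite set $\Gamma\subset O(V)$ such that, for every majorant
$Q^+$, there are $\gamma\in\Gamma$, $\gamma_0\in O(L)$ and $t$ with
$Q^+(u)\asymp|\gamma\gamma_0u|_t^2$. (When $r=m$, we arrange $t_r\ge1$ by
interchanging $v_r$ and $v_r^*$.) Changing the identification of our ideal with
$L$, we may assume that $\gamma_0=1$.

Fix $t$. In $V\oplus V$ we take a fixed symplectic basis with $e_{2i-1}=(v_i,0)$
and $e_{2i}=(0,v_i)$ for $i\le r$, adapted to the decomposition of $V$. The norm
induced by $|\cdot|_t$ is then comparable to the norm of Section~\ref{sec:lagr}
with $N=n$, with $a_{2i-1}=a_{2i}=t_i$, and with $a_j=1$ for $j>2r$. Passing to a
commensurable lattice changes heights by a bounded factor. So by \eqref{eq:graph},
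the graph of $\gamma\theta\gamma^{-1}$ has height $\ll X$.

Each $f$ in fact gives many such Lagrangians. Let $w$ be an integral combination
of the basis vectors other than $v_1,v_1^*,\dots,v_i,v_i^*$, with $|w|_t\le t_i$.
There are $\gg t_i^{n-2i}$ choices of $w$. The Eichler transformation
$$\gamma_i:u\mapsto u+Q(u,w)v_i-Q(u,v_i)w-\tfrac12Q(w,w)Q(u,v_i)v_i$$
lies in $O(V)$ and has bounded denominators and bounded norm for $|\cdot|_t$. The
products $\gamma_1\cdots\gamma_r$ are distinct, as one sees by evaluating them at
$v_1^*,v_2^*,\dots$ in turn. They lie in one unipotent group, so they conjugate
$\gamma\theta\gamma^{-1}$ to distinct operators. We obtain
$$\gg\prod_{i=1}^rt_i^{n-2i}=\prod_{i=1}^r(t_i/t_{i+1})^{i(n-i-1)}$$
Lagrangians of height $\ll X$. For each of them, $\nu_{2i}$ is bounded by the
right-hand side of \eqref{eq:generic}.

In Lemma~\ref{lem:lagr}, the exponent of $t_i/t_{i+1}$ is therefore at most
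$(i-1)(n-i)$ if $i<m$, and at most $(m-2)(m-1)$ if $i=m$. This is smaller than
$i(n-i-1)$ by $n-2i$ in the first case and by $n-2$ in the second, so by at least
$2$ in both. Hence the number of $f$ that belong to $t$ is $\ll X^{n+1}t_1^{-2}$.
Let $0<\varepsilon<1$. Summing over $t$, we see that only $O(\varepsilon X^{n+1})$
polynomials $f$ have $t_1>1/\varepsilon$.

\smallskip\noindent\emph{Step 4: equidistribution away from the cusp.}
Let $s$ be the number of primes in $(p_0,Y]$, and write $q=f_n$. We discard the $f$
with $|q|<\varepsilon X$. We also discard those for which $q$ is divisible by more
than half of these $s$ primes. The latter have density at most
$(2/s)\sum_{p\le Y}1/p$, which tends to $0$.

Let $S$ be the Gram matrix of $Q(\theta u,u')$ on a fixed basis of $L$. The pair
$(q,S)$ determines $f$. The roots of $f$ are $O(1/\varepsilon)$ and
$t_1\le1/\varepsilon$, so $S$ lies in a box $\mathcal B$ that depends on
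$\varepsilon$, but not on $X$ or $Y$. Modulo $\ZZ$, the form $Q(\theta u,u')$
factors through $L/\fri^{-1}L\simeq\ZZ/q\ZZ$. So the image of $S$ in the torus of
symmetric matrices over $\RR/\ZZ$ belongs to the multiset
$$\Sigma_q=\bigl\{\ell\,ww^{\mathsf T}/q\ :\ \ell\in\ZZ/q\ZZ,\ w\in\PP^{n-1}(\ZZ/q\ZZ)\bigr\}.$$
It has at most $|q|^{n+1}/\varphi(|q|)$ elements, so
$\sum_{0<|q|\le X}\#\Sigma_q\ll X^{n+1}$.

As $|q|\to\infty$, the multiset $\Sigma_q$ becomes equidistributed. (A similar fact
is used in \cite{BSS}.) Indeed, a non-trivial character of the torus corresponds to
a non-zero integral quadratic form, and its mean on $\Sigma_q$ is the proportion of
points of $\PP^{n-1}(\ZZ/q\ZZ)$ at which the form vanishes. This proportion is
multiplicative in $|q|$, is at most $1$, and tends to $0$ along prime powers. So it
tends to $0$.

Let $P$ be the product of the primes in $(p_0,Y]$ that do not divide $q$, and let
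$S_0$ be an integral symmetric matrix. Multiplication by $P$ permutes $\Sigma_q$.
So the lifts $S\in\mathcal B$ of elements of $\Sigma_q$ with $S\equiv S_0\pmod P$
correspond, via $S=S_0+PS'$, to the lifts $S'\in(\mathcal B-S_0)/P$. For fixed $Y$
and $X\to\infty$, their number is
\begin{equation}\label{eq:equi}
\bigl(\mathrm{vol}(\mathcal B)+o(1)\bigr)\,P^{-n(n+1)/2}\,\#\Sigma_q .
\end{equation}

\smallskip\noindent\emph{Step 5: the sieve.}
Let $p\mid P$. Then $Q$ is non-degenerate on $L/pL$, and the classes of $S$ modulo
$p$ correspond to self-adjoint operators on this space. Suppose that the
characteristic polynomial $\chi$ of $\theta$ on $L/pL$ is the product of
$x-\theta_1$ and an irreducible polynomial. Then $p$ is special, and
$L\otimes\ZZ_p$ has an orthogonal summand $\ZZ_pw$ in the factor $\QQ_p$ of $A_p$.
In this factor $\xi$ is a square and $Q(w,w)=\xi w^2/f'(\theta)$. Therefore
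\begin{equation}\label{eq:sieve}
q\,\chi'(\theta_1)\,Q(w,w)\in\FF_p^{*2},
\end{equation}
where $w$ spans the $\theta_1$-eigenspace in $L/pL$.

There are $\gg p^n$ polynomials $\chi$ of this shape. For each of them, consider
multiplication by $x$ on $\FF_p[x]/(\chi)=\FF_p\times\FF_{p^{n-1}}$, with the form
$\alpha u_1u_1'+\beta\,\Tr(u_2u_2')$. Choose $\alpha\in\FF_p^*$ so that
\eqref{eq:sieve} fails. Since $n-1$ is odd, we can then choose $\beta\in\FF_p^*$ so
that the form has the same discriminant as $Q$, and hence is isometric to it. The
resulting operator on $L/pL$ has a centraliser of order $4$ in the orthogonal
group, so it has $\gg p^{n(n-1)/2}$ conjugates. Thus \eqref{eq:sieve} excludes a
proportion at least $c=c(n)>0$ of the classes of $S$ modulo $p$.

By \eqref{eq:equi}, for large $X$ the number of remaining $f$ is
$O_\varepsilon((1-c)^{s/2}X^{n+1})$. We let first $Y\to\infty$ and then
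$\varepsilon\to0$.
\end{proof}

\section{Sharpness of the bound and efficiency of two-cover descent}\label{sec:sharp}

We call an admissible $\ZZ$-lattice $W$ \emph{$K$-balanced} if it has a basis with
$R(w_i)\le K\,\Mah(f)^{1/n}$ for all $i$. The next lemma is a form of the cusp
estimates in \cite{Bh1} and \cite{LT}. We include a direct proof.

\begin{lemma}\label{lem:skew}
Let $K\ge1$. The number of irreducible $f\in\ZZ[x]$ of degree $n$ with $|f|\le X$,
such that some $\delta\in A^*$ has an admissible lattice that is not $K$-balanced,
is $\ll X^{n+1}K^{-1/5}$.
\end{lemma}

\begin{proof}
Take a reduced basis of the lattice with $R(w_i)\asymp4^{y_i}$, where
$y_1\le\dots\le y_n$ are integers. Then $4^{\sum y_i}\asymp\Mah(f)\ll X$ and
$4^{y_n-y_1}\gg K$. By Lemma~\ref{lem:arch}(2), we have $|G_{ij}|\ll2^{y_i+y_j}$. If
the upper left $i\times(n-i)$ block of $G$ vanished, then $\det G=\pm f$ would be
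reducible. Therefore
\begin{equation}\label{eq:anti}
y_i+y_{n-i}\ge-O(1)\qquad(1\le i<n).
\end{equation}

We can replace each $w_j$ by $w_j+\sum_{i<j}c_{ij}w_i$, with integers
$0\le c_{ij}<2^{y_j-y_i}$, without affecting the bounds on $G$. The resulting
matrices are distinct, because the only automorphisms of $b_\delta$ are $\pm1$. Put
$z_{ij}=\max(0,-y_i-y_j)$. Counting the possible $G$, we find that the number of
$f$ that belong to $(y_i)$ is
$$\ll4^{(n+1)\sum y_i}\,2^{Z},\qquad
Z=\sum_{i,j}z_{ij}+\sum_iz_{ii}-\sum_{i<j}(y_j-y_i).$$

We now omit bounded terms. By \eqref{eq:anti}, we have $z_{ij}=0$ for $i+j\ge n$ and
$z_{ij}\le y_{n-j}-y_i$ for $i+j<n$. So the first sum in $Z$ is at most
$\sum_{i<j<n}(y_j-y_i)$, and the second is at most $\sum_{i<m}(y_n-y_i)$. This gives
$Z\le-(y_n-y_m)$. If we bound the single term $z_{1m}=z_{m1}$ by $y_n-y_m$ instead
of $y_m-y_1$, we get $Z\le-(y_m-y_1)$. Hence $Z\le-(y_n-y_1)/2$.

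There are $O((1+l)^n)$ tuples with $y_n-y_1=l$ and given $\sum y_i$. Summing over
both quantities proves the lemma.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $g\ge1$ there is $c>0$ with the following property. For all large $X$,
there are at least $cX^{n+1}$ irreducible $f\in\ZZ[x]$ of degree $n=2g+2$ with
$|f|\le X$, such that for the curve $C:y^2=f(x)$
\begin{enumerate}
\item the set $\selfake(C/\QQ)$ is non-empty, and
\item every $U\in\ZZ[x]$ of degree less than $n$, such that $U(\theta)$ is a
normalised representative of an element of $\selfake(C/\QQ)$, satisfies
$|U|\ge cX^{1-1/n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exc}, we can fix $Y$ such that the elements of $\sF$ that
are not $Y$-exceptional have positive lower density. The non-separable real
polynomials, and those of degree less than $n$, form a closed null set. So there is
a compact set $\mathcal K$ of separable real polynomials of degree $n$ such that,
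for large $X$, there are $\gg X^{n+1}$ non-exceptional $h\in\sF$ with $|h|\le X/Y!$
and $h/X\in\mathcal K$.

For each such $h$, Lemma~\ref{lem:twist} gives $f=dh$ with $|f|\le X$ that satisfies
(1). Since $h$ is primitive, $f$ determines $h$ up to sign. By Lemma~\ref{lem:skew},
we can fix $K$ such that, for $\gg X^{n+1}$ of these $f$, all admissible lattices
are $K$-balanced. We show that these $f$ satisfy (2).

Let $\delta=U(\theta)$ be normalised. As in the proof of Theorem~\ref{thm:main},
there is an admissible $\ZZ$-lattice $W$ for $\delta$. A non-zero $u\in W^*$ pairs
to a non-zero integer with some vector of any basis of $W$. Since $W$ is
$K$-balanced, it follows that
\begin{equation}\label{eq:min}
R^*(u)\gg X^{-1/n}.
\end{equation}

The set $\fb=\{u\in A:\delta u^2\in\fri^{n-1}\}$ is a fractional ideal of $\sO_A$,
with $\delta\fb^2\subset\fri^{n-1}$. It contains $W^*$ and $1$, because $\fri^{n-1}$
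contains the value at $\theta$ of every integral polynomial of degree less than $n$.
We have $N(\fri)=1/|h_n|$ and $|N(f'(\theta))|=|d|^n|h_n|^{2-n}|\disc(h)|$. So the
determinant of $R^*$ on $\fb$ is
$$\frac{|\disc(h)|\,N(\fb)^2\,|N(\delta)|}{|N(f'(\theta))|\,\prod\rho_i}
\ \ge\ \frac{1}{|d|^n\,|h_n|\prod\rho_i}=\frac{|d|^{1-n}}{\Mah(f)} .$$
Its determinant on $W^*$ is $1/\Mah(f)$. Hence the index $s=[\fb:W^*]$ satisfies
$s^2\le|d|^{n-1}\ll1$, and $s\in W^*$. Since $h/X\in\mathcal K$, the roots of $f$ are
bounded and $|f'(\theta)^{(i)}|\gg X$. Now \eqref{eq:min} gives
$$X^{-1/n}\ll R^*(s)=s^2\sum_i\frac{|U(\theta^{(i)})|}{\rho_i\,|f'(\theta)^{(i)}|}\ll\frac{|U|}{X},$$
which is (2).
\end{proof}

We close with some remarks.
\begin{enumerate}
\item By Theorems~\ref{thm:main} and~\ref{thm:sharp}, for a positive proportion of
curves the smallest normalised representative of each Selmer element has size
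$\asymp\|f\|^{1-1/n}$, and there is at least one such element.
\item The proportion of curves with $\selfake(C/\QQ)\neq\emptyset$, studied
experimentally in \cite[Section 10]{BS}, has positive lower limit. If the curves
with a rational point have density zero for $g\ge2$, as is expected, then two-cover
descent fails to detect the absence of rational points on a positive proportion of
curves.
\item Our curves are bounded twists of curves with square-free discriminant, and
we have not estimated their density. We do not show that the proportion in (2) has
a limit.
\end{enumerate}

The proof of Theorem~\ref{thm:sharp}(2) does not exclude that multiplying $\delta$
by a large divisor of $\disc(f)$ leads to a smaller representative. This leaves the
following question open.

\begin{question}\label{Q}
Does Theorem~\ref{thm:sharp} remain true without the word ``normalised''?
\end{question}

\end{document}
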